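\documentclass[aps,pra,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\avg}[1]{\overline{#1}}
\newcommand{\rmd}{\mathrm{d}}

\begin{document}

\title{Exact Statistics and Sound Velocity of Disordered Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the probability distribution of a one-dimensional Gross-Pitaevskii condensate in Gaussian disorder, white or exponentially correlated, follows exactly from one linear partial differential equation. This fixes the Bogoliubov sound velocity and the leading quantum depletion without any expansion in the disorder. For white noise we derive exact sum rules and prove that disorder of any strength slows down sound. In one, two and three dimensions we also calculate the sound velocity to fourth order in the potential. For white noise in two dimensions this is the first nonzero correction, and it is negative.
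\end{abstract}

\maketitle

How fast does sound travel in a dirty superfluid? The question is a basic one for disordered bosons \cite{GS,Fisher}, and it is difficult even for a dilute gas, because the phonons move on a condensate that depends nonlinearly and nonlocally on the random potential. Following work on uncorrelated disorder in three dimensions \cite{HM,GPS,LV}, Gaul and M\"uller calculated the sound velocity and the quantum depletion for any correlation length and any dimension $d$, to second order in the potential \cite{GM}. For white noise they found that sound slows down in $d=1$, speeds up in $d=3$, and is unaffected in $d=2$. The recent analytical treatments known to us stop at the same order \cite{Geier,Muller26}. Stronger disorder has been studied by closure approximations \cite{Navez,Yukalov}, by scaling arguments \cite{Gurarie,FNP} and numerically \cite{Fontanesi,Geier}. For a single particle in $d=1$, by contrast, exact results have long been available, because the Schr\"odinger equation can be read as a Markov process in space \cite{Frisch,Halperin}. The corresponding Fokker-Planck equation is known in the nonlinear case too \cite{Fishman}. It describes an initial-value problem, however, and almost none of its trajectories is a condensate.

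In this paper we obtain the condensate statistics from the way in which those trajectories fail. The probability that a trajectory diverges before it reaches zero obeys a linear equation, and the distribution of the condensate amplitude is bilinear in this probability. This gives the equation of state, the superfluid density and the sound velocity in $d=1$ at \emph{every disorder strength}, eqs.~\eqref{pde}--\eqref{exact}. For white noise the bilinear structure implies exact sum rules, and from these we prove that the sound velocity always lies below its clean value. For $d=1,2,3$ we then calculate the order following that of Ref.~\cite{GM}, which decides the sign left open in $d=2$. We work throughout at zero temperature and within Bogoliubov theory.

\section{Setting}

We set $\hbar=2m=1$ and absorb the coupling constant into the field, so that densities are measured as interaction energies. The condensate is the positive solution of the Gross-Pitaevskii (GP) equation
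\begin{equation}\label{GP}
\nabla^2\phi=(V-\mu+\phi^2)\phi .
\end{equation}
Its density $\rho=\phi^2$ has the disorder average $n=\avg{\rho}$. At this density the clean gas has healing length $\xi=n^{-1/2}$ and sound velocity $c_0=\sqrt{2n}$. The potential is Gaussian with zero mean, and white noise means $\avg{V(\bm r)V(0)}=D\delta(\bm r)$. In the notation of Ref.~\cite{GM}, $Dn^{d/2-2}=v^2\zeta^dC_d(0)$.

In terms of the phase $\theta$ and the relative density fluctuation $u=\delta\rho/\rho$, the Bogoliubov Hamiltonian is
\begin{equation}\label{H}
H=\int\rmd^dr\left[\rho(\nabla\theta)^2+\tfrac14\rho(\nabla u)^2+\tfrac12\rho^2u^2\right].
\end{equation}
In a long wave, $\theta$ and $u$ relax at given mean phase gradient and mean compression. This defines the superfluid density and the compressibility,
\begin{equation}\label{var}
n_s=\inf_\theta\avg{\rho\,|\bm e+\nabla\theta|^2},\qquad
\kappa=\frac{\partial n}{\partial\mu}=\sup_u\avg{2\rho u-\rho^2u^2-\tfrac12\rho(\nabla u)^2},
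\end{equation}
where $\bm e$ is a unit vector and the trial fields are statistically homogeneous. Since $2\rho u-\rho^2u^2\le1$, one has $\kappa\le1$. In $d=1$, $1/n_s=\avg{\phi^{-2}}$ \cite{Leggett}. With $f_s=n_s/n$, the sound velocity is given by
\begin{equation}\label{hydro}
c^2/c_0^2=f_s/\kappa .
\end{equation}
This hydrodynamic relation is well established \cite{GPS,Geier}, and we take it as our starting point. It does not assume weak disorder. The task is to evaluate the averages in it.

\section{Condensate}

Let $d=1$, and let $V$ be white or exponentially correlated. The statements of this section hold for almost every realization. We write $V=W'$ with continuous $W$. Then \eqref{GP} is an ordinary first-order system for $\phi$ and $\phi'-W\phi$, whose solutions are $C^1$ and depend continuously on their initial data. We put $z=\phi'/\phi$ and establish two tools.

The first is a \emph{local bound} of Keller-Osserman type \cite{KO}. Let $\phi\ge0$ solve \eqref{GP} on a finite interval, except possibly for upward jumps of $\phi'$. Let $K$ be the oscillation of $W$ on this interval, and shift $W$ so that $|W|\le K$. Multiplying \eqref{GP} by $\chi^4\phi$, with a smooth cutoff $\chi$, gives
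\begin{equation}
\int\chi^4(\phi'^2+\phi^4)\le\int\left[\mu\chi^4\phi^2-4\chi^3\chi'\phi\phi'+W(\chi^4\phi^2)'\right].
\end{equation}
By Young's inequality the left side is at most $C(1+K^4)$. This bounds $\phi$ in the interior, whatever its boundary values. For a positive solution without jumps we also have
\begin{equation}\label{ric}
(z-W)'=-z^2+\phi^2-\mu\le-\tfrac12(z-W)^2+K^2+\phi^2-\mu .
\end{equation}
A large value of $|z|$ would thus force a divergence nearby, to the left if $z>0$ and to the right if $z<0$. Hence $\phi$ and $|z|$ are bounded in the interior by a polynomial in $K$. For a positive solution on the whole line, all positive moments of $\phi$ and $|z|$ are therefore finite.

The second tool is \emph{comparison}. The Wronskian $\Omega=\phi_1\phi_2(z_1-z_2)$ of two positive solutions obeys
\begin{equation}\label{wr}
\Omega'=(\phi_1\phi_2)^2\left(\phi_1/\phi_2-\phi_2/\phi_1\right).
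\end{equation}
Suppose that $\phi_1\ge\phi_2$ and $z_1\ge z_2$ at $x=0$, not both with equality. Then $\Omega$ and $\phi_1/\phi_2$ increase strictly for $x>0$. Call a solution admissible if it stays positive and finite on the whole half-line. The two solutions cannot both be admissible. Indeed, by ergodicity there are infinitely many disjoint unit intervals around which $K$ is below a fixed constant. On these, $\phi_i$ and $|z_i|$ are bounded, so the increasing function $\Omega$ is bounded. But on the same intervals $\phi_1\phi_2=\Omega/(z_1-z_2)$ is bounded away from zero, and then so is $\Omega'$. This is a contradiction.

Now launch a solution to the right with $\phi(0)=a>0$ and $\phi'(0)=p$. The slopes for which it reaches zero form an open set, because zeros are simple. This set contains all very negative $p$, by \eqref{ric}, and with any slope it contains all smaller ones, by comparison. Continued by zero, the corresponding solutions obey the local bound uniformly. This excludes very large $p$, since $\phi$ lies above the solution of the linear equation with the same data, which at a small fixed $x$ grows in proportion to $p$. The set is therefore a half-line $p<p_+(a)$. By the same uniform bound and continuous dependence, the solution with slope $p_+(a)$ does not diverge. It is thus the unique admissible one, and all solutions with $p>p_+(a)$ diverge at a finite distance.

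By comparison, $p_+(a)/a$ is strictly decreasing. It is continuous, because the local bound and the openness just noted show that limits of admissible data are admissible. It is negative for large $a$, because otherwise the even reflection of $\phi$ and $V$ would violate the local bound at the origin.

Let $p_-(a)$ be the same function for the potential $V(-x)$. Joining the two admissible solutions gives a positive function $\phi_a$ whose slope jumps at the origin by $s(a)=p_+(a)+p_-(a)$. For any compactly supported $f$ with $f(0)=1$, integration by parts gives
\begin{equation}\label{gsr}
\int\left[f'^2+(V-\mu+\phi_a^2)f^2\right]+\frac{s(a)}{a}=\int\phi_a^2\,[(f/\phi_a)']^2\ge0 .
\end{equation}
If $s(a)\le0$ for all $a$, monotonicity gives $p_\pm(a)=O(a)$ as $a\to0$, so that $\phi_a\to0$ locally. Then \eqref{gsr} implies $-\partial_x^2+V\ge\mu$, which is false because the spectrum in our Gaussian potentials is unbounded below. Therefore $s$ has exactly one zero, and \eqref{GP} has exactly one positive solution on the line. By uniqueness this solution is statistically homogeneous, and it satisfies
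\begin{equation}\label{match}
\phi(0)\le a\quad\Longleftrightarrow\quad p_+(a)+p_-(a)\le0 .
\end{equation}

\section{Exact statistics}

The slope $p_+(a)$ depends on the potential along an entire half-line. Yet its distribution function $P(a,p)=\operatorname{Prob}[p_+(a)<p]$ is just the probability that the solution launched from $(a,p)$ diverges. (For the lowest eigenvalue of a linear random operator, a divergence probability was used in a similar way in Ref.~\cite{BV}.) For white noise the launched pair $(\phi,\phi')$ is a diffusion process, so $P$ obeys the stationary backward Kolmogorov equation
\begin{equation}\label{pde}
p\,\partial_aP+(a^3-\mu a)\,\partial_pP+\tfrac12Da^2\,\partial_p^2P=0 .
\end{equation}
The noise field $a\partial_p$ and its commutator with the drift, $a\partial_a-p\partial_p$, span the plane for $a>0$. Hence $P$ is smooth by H\"ormander's theorem \cite{Hormander}. Since $p_+(a)\ge ap_+(1)$ for $a<1$, and $p_+(a)<0$ for large $a$, the boundary conditions are
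\begin{equation}\label{bc}
P\to0\ \text{ as }(a,p)\to(0,p_0)\text{ with }p_0<0,\qquad
P\to1\ \text{ as }a\to\infty,\text{ uniformly in }p\ge0 .
\end{equation}
They single out $P$ among bounded solutions. Indeed, any such solution is a bounded martingale along the launched trajectory. Because $P$ is continuous, a given slope is admissible with probability zero. The trajectory therefore ends at one of the two boundaries in \eqref{bc}, and the initial value of the martingale is the probability of divergence.

The two half-lines are independent. Eq.~\eqref{match} thus gives our central result, the exact distribution of the condensate amplitude:
\begin{equation}\label{N}
N(a):=\operatorname{Prob}[\phi(0)\le a]=\int_{-\infty}^{\infty}\rmd p\;P(a,-p)\,\partial_pP(a,p).
\end{equation}
The equation of state, the superfluid density and the sound velocity follow as
\begin{equation}\label{exact}
n=2\int_0^\infty\rmd a\,a\,[1-N(a)],\qquad
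\frac1{n_s}=2\int_0^\infty\rmd a\,\frac{N(a)}{a^3},\qquad
c^2=\frac{2n_s}{\partial n/\partial\mu}.
\end{equation}
These formulas hold for all $\mu$ and all $D>0$, and no disorder average remains in them. A divergence of the second integral means $n_s=0$, the mean-field insulator of Refs.~\cite{Gurarie,Fontanesi}.

Spatial correlations cost one more variable. For $\avg{V(x)V(0)}=(D/2\sigma)e^{-|x|/\sigma}$, the potential is an Ornstein-Uhlenbeck process. The divergence probability $P(a,p,V)$, conditioned on $V(0)=V$, then obeys
\begin{equation}\label{OU}
p\,\partial_aP+(a^3-\mu a+Va)\,\partial_pP-\frac V\sigma\,\partial_VP+\frac{D}{2\sigma^2}\,\partial_V^2P=0 .
\end{equation}
Commuting $\partial_V$ repeatedly with the drift yields $a\partial_p$ and $a\partial_a-p\partial_p$, so $P$ is again smooth. It is monotonic in $V$, so \eqref{bc} holds locally uniformly in $V$, and uniqueness follows as before. Given $V(0)$, the two half-lines are independent and identically distributed. Hence \eqref{N}, averaged over the Gaussian variable $V(0)$, and \eqref{exact} hold for every correlation length $\sigma$.

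\section{Sum rules}

For white noise, explicit consequences can be drawn without solving \eqref{pde}. Let $q=\partial_pP$, and let a tilde denote evaluation at $(a,-p)$. We first need the joint density $w(a,p)$ of $\phi(0)$ and $\phi'(0)$. Let $\Gamma$ be the graph of $p_+$, oriented towards increasing $a$. It is locally rectifiable because $p_+(a)/a$ is monotonic. By \eqref{match}, any smooth function $F$ with compact support in $a>0$ satisfies
\begin{equation}
F(\phi(0),\phi'(0))=-\int_\Gamma\bm 1[p<-p_-(a)]\,\rmd F .
\end{equation}
Averaging over the left half-line replaces the indicator by $\tilde P$. Green's theorem turns the result into $-\int_{p>p_+}\rmd\tilde P\wedge\rmd F$. Averaging over the right half-line gives $-\int P\,\rmd\tilde P\wedge\rmd F=-\int F\,\rmd P\wedge\rmd\tilde P$. Thus
\begin{equation}\label{w}
w=\tilde q\,\partial_aP+q\,\partial_a\tilde P .
\end{equation}
Define $Z=q\tilde q$ and $Y=\tilde q\,\partial_aP-q\,\partial_a\tilde P$. Using \eqref{pde} at $p$ and at $-p$, we find
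\begin{equation}\label{ids}
p\,w=-\tfrac12Da^2\,\partial_pZ,\qquad
(a^3-\mu a)\,w=\tfrac12Da^2\,(\partial_pY-\partial_aZ).
\end{equation}
By the first identity $Z$ decreases with $|p|$. Its limit is zero, since $2\sqrt Z\le q+\tilde q$ is integrable in $p$. With $z=p/a$ it follows that
\begin{equation}\label{M}
M(a):=\int\rmd p\,z^2w=\frac D2\int\rmd p\,Z .
\end{equation}
Both $P$ and $\tilde P$ increase with $a$ at fixed $z$. So $w$ is the sum of the nonnegative terms $\tilde q(\partial_aP+zq)$ and $q(\partial_a\tilde P-z\tilde q)$, and consequently $|Y|\le w+2|z|Z$. Integrate the second identity against a test function of $a$ and a cutoff $\chi(p/p_1)$. By this estimate the $Y$ term vanishes as $p_1\to\infty$. What remains is $M'=-(a-\mu/a)N'$, and since $M$ is integrable,
\begin{equation}\label{master}
M(a)=\avg{(\phi-\mu/\phi)\,\bm 1[\phi>a]} .
\end{equation}
The local kinetic energy at given amplitude is thus fixed by the amplitude distribution alone.

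Suppose now that $n_s>0$. Then $N(a)\le a^2/n_s$, and H\"older's inequality gives $\int_0^aM\le(\avg{z^6})^{1/3}N(a)^{2/3}=o(a)$. The limit $M(0^+)$, which exists by \eqref{master}, must therefore vanish. This is the first of the following sum rules. It also allows us to write $M(a)=\avg{(\mu/\phi-\phi)\bm 1[\phi\le a]}$, and the other two rules follow by integrating $M$ and $M/a^2$:
\begin{equation}\label{sum}
\avg{\phi}=\mu\,\avg{\phi^{-1}},\qquad
\avg{z^2}=n-\mu,\qquad
\avg{z^2/\phi^2}=\frac{\mu}{n_s}-1 .
\end{equation}
The second rule also follows directly from \eqref{GP}, whereas the other two are specific to white noise. Together with $\avg{\phi}\;\avg{\phi^{-1}}>1$ they imply
\begin{equation}\label{chain}
n_s<\mu<\avg{\phi}^{\,2}<n
\end{equation}
throughout the superfluid phase. The chemical potential always separates the superfluid density from the zero-momentum density $\avg{\phi}^{\,2}$.

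\section{Sound velocity}

Disorder lowers both $f_s$ and $\kappa$, so the sign of its effect on \eqref{hydro} is not obvious. Even in $d=1$ there is no inequality valid for all potentials. For a given density profile of very short period, \eqref{var} gives $\kappa\to n^2/\avg{\rho^2}$. A smoothed profile with $\rho=21$ on one percent of the period and $\rho=1$ elsewhere then has $c^2\approx3c_0^2$.

For white noise the sum rules settle the matter. If $n_s=0$ there is no sound, so let $n_s>0$ and put $r=\mu/n\in(0,1)$. Insert the trial fields $u\propto1/\phi^2$ and $u\propto1/\phi$ into \eqref{var} and optimize their amplitudes. By \eqref{sum} and \eqref{chain},
\begin{equation}
\kappa\ge\frac1{1+2\,\avg{z^2/\phi^2}}=\frac{n_s}{2\mu-n_s},\qquad
\kappa\ge\frac{\avg{\phi}^{\,2}}{n+\frac12\avg{z^2}}\ge\frac{2r}{3-r}.
\end{equation}
Hence $c^2/c_0^2$ is at most $2r-f_s$, and also at most $f_s(3-r)/2r$. The first bound decreases with $f_s$ and the second increases. They cross at $f_s=4r^2/(3+r)$, so that
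\begin{equation}\label{slow}
\frac{c^2}{c_0^2}\le\frac{2r(3-r)}{3+r}<1 .
\end{equation}
\emph{White noise of any strength lowers the sound velocity in one dimension.}

To express this bound through $D$, we estimate $n-\mu=\frac12D\iint Z$. By independence of the half-lines, for compactly supported continuous $F$,
\begin{equation}\label{rice}
\iint FZ=\lim_{\eta\to0}\frac1{2\eta}\avg{\int\rmd a\,F(a,p_+(a))\,\bm 1[\,|s(a)|<\eta\,]} .
\end{equation}
Let $a_*=\phi(0)$. Distinct admissible solutions cannot cross, so $(\phi_a-\phi)/(a-a_*)$ is positive. It solves a linear equation with potential $V-\mu+\phi_a^2+\phi_a\phi+\phi^2$, and its slope jumps by $s(a)/(a-a_*)<0$. The identity \eqref{gsr}, applied to this function, gives
\begin{equation}
\limsup_{a\to a_*}\left|\frac{s(a)}{a-a_*}\right|\le Q:=\int\left[f'^2+(V-\mu+3\phi^2)f^2\right].
\end{equation}
Fatou's lemma in \eqref{rice}, the limit $F\uparrow1$ and Jensen's inequality now yield $\iint Z\ge\avg{1/Q}\ge1/\avg Q$. The infimum of $\avg Q$ over nonrandom $f$ is $2\sqrt{3n-\mu}$. Therefore
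\begin{equation}\label{rbound}
(1-r)^2(3-r)\ge\frac{D^2}{16n^3}.
\end{equation}
The bound \eqref{slow} increases with $r$, so it remains valid with $r$ replaced by the value that gives equality in \eqref{rbound}. In particular, there is no sound for $D\ge4\sqrt3\,n^{3/2}$.

Eq.~\eqref{pde} also gives a lower bound. Choose $0<b<\sqrt\mu$ and set
\begin{equation}
\lambda=\frac{4(\mu-b^2)}{3D},\qquad \alpha=\frac{8(\mu-b^2)^{3/2}}{3\sqrt3\,D}.
\end{equation}
The operator in \eqref{pde} multiplies the function $(a/b)^\alpha e^{\lambda z}$ by $\alpha z-\lambda(z^2+\mu-a^2)+\frac12D\lambda^2$, which is nonpositive for $a\le b$. This function is thus a supermartingale until $\phi$ reaches $0$ or $b$. A diverging trajectory first reaches $b$ with $z\ge0$, where the function is at least one. Hence $P\le e^{\lambda z-\alpha t}$, with $t=\ln(b/a)>0$. The independent variables $\alpha t-\lambda p_\pm(a)/a$ are therefore stochastically dominated by unit exponential variables, and \eqref{match} gives $N(a)\le(1+2\alpha t)e^{-2\alpha t}$. Inserting this in \eqref{exact} and using $\kappa\le1$, we obtain for $\alpha>1$
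\begin{equation}\label{lower}
c^2\ge2n_s\ge2b^2(1-1/\alpha)^2 .
\end{equation}
Sound thus survives at least up to $D=8\mu^{3/2}/3\sqrt3$.

\section{Weak disorder in all dimensions}

We turn to $d=1,2,3$ and to isotropic Gaussian disorder with any power spectrum $R(k)$. Here, as in Ref.~\cite{GM}, we calculate coefficients of the perturbation series and do not bound its remainder. Choose the unit of length so that $2\mu=1$, and let $G=1/(1+k^2)$. Momentum integrals carry the measure $\rmd^dk/(2\pi)^d$, and subscripts on $G$ and $R$ refer to three momenta with $\bm k_1+\bm k_2+\bm k_3=0$.

The pressure $\Pi$ obeys $\partial\Pi/\partial\mu=n$ and, by \eqref{GP}, $2\Pi=\avg{\rho^2}$. With $\phi=\sqrt\mu\,(1+\psi)$ it is given by
\begin{equation}
2\Pi/\mu^2=1-4\min_\psi\avg{(\nabla\psi)^2+\psi^2+2V\psi+V\psi^2+\psi^3+\tfrac14\psi^4}.
\end{equation}
Put $\psi_1=-GV$ and $J=V\psi_1+\frac32\psi_1^2$. To fourth order the right side is $1+4\avg{VGV}+4\avg{JGJ}-\avg{\psi_1^4}$, and Wick's theorem gives
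\begin{equation}\label{Pi}
\frac{2\Pi}{\mu^2}=1+4\!\int\! RG+\Big[\int\! R\,(2G-3G^2)\Big]^2-3\Big[\int\! RG^2\Big]^2+2\!\iint\! R_1R_2\,G_3\,(G_1+G_2-3G_1G_2)^2 .
\end{equation}

For the superfluid density we use $y=\ln(\rho/\mu)$, which obeys $-\nabla^2y+e^y-1=-2V+\frac12(\nabla y)^2$. Its first two orders are $y_1=-2GV$ and $y_2=\frac12G[(\nabla y_1)^2-y_1^2]$. Its connected three-point function is therefore, to leading order,
\begin{equation}\label{B}
B=-16\sum_{\rm cyclic}R_1R_2\,(1+\bm k_1\!\cdot\bm k_2)\,G_1^2G_2^2G_3 ,
\end{equation}
and higher cumulants are $O(V^6)$. By \eqref{var}, $n_s$ is the effective conductivity of a medium with local conductivity $\rho$. Let $\Delta$ be the variance of $y$, and $\vartheta$ the angle between $\bm k_1$ and $\bm k_2$. The weak-contrast expansion in the Appendix gives
\begin{equation}\label{cond}
\ln n_s=\avg{\ln\rho}+\Big(\frac12-\frac1d\Big)\Delta+\iint B\,\Big(\frac16-\frac{\sin^2\vartheta}d\Big)+O(V^6).
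\end{equation}
To the same order, the cumulant expansion gives $\ln n=\avg{\ln\rho}+\frac12\Delta+\frac16\iint B$ and $\ell:=\ln(2\Pi/n^2)=\Delta+\iint B$. Eliminating $\Delta$, and using $\partial\Pi/\partial n=n/\kappa$, we arrive at
\begin{equation}\label{fourth}
\ln f_s=-\frac1d\Big[\ell-\iint B\cos^2\vartheta\Big]+O(V^6),\qquad
\frac1\kappa=e^{\ell}\Big(1+\frac n2\frac{\partial\ell}{\partial n}\Big).
\end{equation}
Eqs.~\eqref{Pi}, \eqref{B} and \eqref{fourth} determine $c$ to fourth order for arbitrary correlations.

For white noise, $R=D$, all integrals can be done. Let $I_j=\int G^j$ and $S_3=\iint G_1G_2G_3$. The ultraviolet divergences in $d=2,3$ only shift $\mu$ and drop out at fixed $n$, so we use dimensional regularization. With the reductions in the Appendix and $\tau=D(2\mu)^{d/2-2}$, eq.~\eqref{Pi} becomes
\begin{equation}
2\Pi/\mu^2=1+4I_1\tau+\left[4I_1^2-8I_1I_2+12I_2^2-2(4+d-d^2)S_3\right]\tau^2 .
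\end{equation}
We differentiate to obtain $n$, use $(2-d)I_1=2I_2$, and re-expand in
\begin{equation}
\varepsilon=I_2\,D\,(2n)^{d/2-2},
\end{equation}
the lowest-order fraction of the condensate at nonzero momentum \cite{HM}. The result is $\ell=4\varepsilon+\ell_2\varepsilon^2$, with
\begin{equation}
\ell_2=8(2-d)-2(4+d-d^2)(3-d)S_3/I_2^2,\qquad
\ln\kappa=-d\,\varepsilon+\tfrac12\left[(4-d)^2+(2-d)\ell_2\right]\varepsilon^2 .
\end{equation}
The integrals of $B$ are evaluated in the Appendix. Altogether,
\begin{equation}\label{c4}
\ln\frac{c^2}{c_0^2}=\Big(d-\frac4d\Big)\varepsilon+\gamma_d\,\varepsilon^2+O(\varepsilon^3),
\end{equation}
with the coefficients in Tab.~\ref{tab}. The first term reproduces the three white-noise values of Ref.~\cite{GM}. The second is negative in all three dimensions. In $d=3$ it opposes the known increase of $c$. In $d=2$ it is the leading effect:
\begin{equation}\label{2d}
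\frac{c-c_0}{c_0}\simeq-\Big(20-\frac{7\pi^2}6-\frac{21}2L\Big)\Big(\frac{D}{8\pi n}\Big)^2\approx-0.282\,\Big(\frac{D}{8\pi n}\Big)^2,
\end{equation}
where $L=\sum_{j\ge0}[(3j+1)^{-2}-(3j+2)^{-2}]\approx0.781302$.

\begin{table}
\begin{tabular}{c|ccc}
 & $d=1$ & $d=2$ & $d=3$\\ \hline
$\varepsilon$ & $D/[4(2n)^{3/2}]$ & $D/(8\pi n)$ & $D/(8\pi\sqrt{2n})$\\[3pt]
$\ell_2$ & $-\frac{40}3$ & $-12L$ & $0$\\[3pt]
$\varepsilon^2$ term of $\ln\kappa$ & $-\frac{13}6$ & $2$ & $\frac12$\\[3pt]
$\varepsilon^2$ term of $\ln f_s$ & $-\frac{40}3$ & $\frac{7\pi^2}3+21L-38$ & $\frac{128}3\ln2-8\ln3-\frac{188}9$\\[3pt]
$\gamma_d$ & $-\frac{67}6$ & $\quad\frac{7\pi^2}3+21L-40\approx-0.564\quad$ & $\frac{128}3\ln2-8\ln3-\frac{385}{18}\approx-0.604$
\end{tabular}
\caption{Expansion parameter and coefficients of order $D^2$ for white noise at fixed density. At order $D$, $\ln\kappa=-d\,\varepsilon$ and $\ln f_s=-4\varepsilon/d$.}
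\label{tab}
\end{table}

The exact theory provides an independent check in $d=1$. By \eqref{master}, the moments $M_j=\avg{z^2\phi^j}$ are $M_{-2}=\mu/n_s-1$, $M_0=n-\mu$ and $M_2=(2\Pi-\mu n)/3$. At lowest order $z$ and $\ln\phi$ are independent, and $\ln\phi$ has variance $\varepsilon$, so $M_{-2}M_2=M_0^2(1+4\varepsilon+\dots)$. The pressure gives $\mu/n=1-2\varepsilon-\frac43\varepsilon^2$ and $2\Pi/n^2=1+4\varepsilon-\frac{16}3\varepsilon^2$. Hence $M_{-2}=2\varepsilon+12\varepsilon^2$ and $\ln f_s=-4\varepsilon-\frac{40}3\varepsilon^2$, in agreement with Tab.~\ref{tab}.

\section{Condensate depletion}

In $d=1$ the Bogoliubov depletion $\delta n$ is dominated by long-wavelength phase fluctuations, and it grows logarithmically as the infrared cutoff $k_{\rm IR}$ is removed. For $n_s>0$, the standard harmonic-fluid limit of \eqref{H} \cite{Haldane} gives $\langle|\theta_k|^2\rangle\propto1/(|k|\sqrt{n_s\kappa})$. Relative to the clean gas at the same density, therefore,
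\begin{equation}
\lim_{k_{\rm IR}\to0}\frac{\avg{\delta n}}{\delta n^{(0)}}=\frac1{\sqrt{f_s\kappa}} ,
\end{equation}
and \eqref{exact} determines this ratio in the whole superfluid phase. For white noise it exceeds $r^{-1/2}>1$, by \eqref{chain}, with $r$ constrained by \eqref{rbound}. At weak disorder its logarithm is $\frac52\varepsilon+\frac{31}4\varepsilon^2+\dots$. The first term corresponds to $\beta_1=5/(16\sqrt2)\approx0.221$ in the notation of Ref.~\cite{GM}, where $\beta_1\approx0.235$ was found at the finite cutoff $k_{\rm IR}\xi=0.01$.

To summarize, the nonlinear ground-state problem of a disordered one-dimensional condensate reduces exactly to the linear equation \eqref{pde}, or to \eqref{OU} for exponential correlations. We have no closed-form solution of these equations. For white noise their structure nevertheless gives exact sum rules and explicit bounds, which show that sound is slowed at every disorder strength. In two and three dimensions our results remain perturbative. They carry the sound velocity, the compressibility and the superfluid fraction one order further in the disorder variance, and they show that weak white noise slows down sound in two dimensions as well.

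\appendix
\section{Fourth-order terms}

\emph{Effective conductivity.} Normalize $\rho=1+\delta=e^{y-\avg y}$. Iterating the minimization in \eqref{var} gives
\[
n_s=1+\avg\delta+d^{-1}\operatorname{tr}\left[-\avg{\delta E\delta}+\avg{\delta E\delta E\delta}-\avg{\delta E\delta E\delta E\delta}+\dots\right],
\]
where $E=\bm k\bm k/k^2$ annihilates constants. The terms quadratic in $y-\avg y$ sum to $(\frac12-\frac1d)\Delta$, and the cubic ones to $\iint B\,(\frac16-\frac1d+\frac1d\cos^2\vartheta)$. In the quartic terms $y$ may be taken Gaussian. The four orders in $\delta$ then contribute $\Delta^2$ times
\[
\frac18,\qquad-\frac3{2d},\qquad\frac1{d^2}+\frac1{2d}+\frac2d\langle\cos^2\beta_1\rangle,\qquad-\frac1d\langle\cos^2\beta_1+\cos\beta_1\cos\beta_2\cos\vartheta\rangle .
\]
Here $\beta_i$ is the angle between $\bm k_i$ and $\bm k_1+\bm k_2$, and the brackets average $\bm k_1,\bm k_2$ independently over the normalized spectrum of $y$. Since $\beta_1+\beta_2=\vartheta$, the angular terms combine after symmetrization to $\langle\sin^2\vartheta\rangle/2d=(d-1)/2d^2$. The total is $\frac12(\frac12-\frac1d)^2\Delta^2$, as found by Dagan for lognormal media \cite{Dagan}. It cancels in the logarithm, which gives \eqref{cond}.

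\emph{Basic integrals.} Let $I_{ijk}=\iint G_1^iG_2^jG_3^k$. Setting to zero the integrals of $\partial_{\bm k_1}\!\cdot(\bm k_1G_1G_2^jG_3)$ for $j=1,2$ gives
\begin{equation}\label{ibp}
3I_{211}=(3-d)S_3,\qquad 3I_{221}=I_2^2+(2-d)I_{211}.
\end{equation}
Let $S_2$ and $S_1$ be $S_3$ with one and two factors $G$ replaced by $1/k^2$. The known values \cite{DT} are
\begin{equation}
I_1=\frac{\Gamma(1-\frac d2)}{(4\pi)^{d/2}},\qquad
S_2=\frac{I_1I_2}{d-3},\qquad
S_1=\frac{\Gamma(3-d)\,\Gamma(2-\frac d2)\,\Gamma(\frac d2-1)^2}{(4\pi)^d\,\Gamma(\frac d2)},
\end{equation}
and $(3-d)S_3/I_2^2=\frac83,\ 3L,\ 2$ for $d=1,2,3$. Using $2(1+\bm k_1\!\cdot\bm k_2)=G_3^{-1}-G_1^{-1}-G_2^{-1}+3$, we find
\begin{equation}
\iint B=-24D^2\left(I_2^2-2I_{211}+3I_{221}\right)=D^2\left[8d(3-d)S_3-48I_2^2\right].
\end{equation}

\emph{Angular term.} With $h=1+k_1^2+k_2^2$, eq.~\eqref{B} reads
\[
B=-8D^2G_1^2G_2^2\left[1-(2h-1)G_3+(h^2+h+4-4k_1^2k_2^2)G_3^2\right].
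\]
Let $X=(hG_3-1)/4k_1^2k_2^2$. Under the angular average, $\sin^2\vartheta\to(d-1)/d$ and $G_3\sin^2\vartheta\to G_3-hX$. An integration by parts in $\vartheta$ gives $G_3^2\sin^2\vartheta\to(d-1)X$. Thus
\[
\iint B\sin^2\vartheta=-8D^2\iint G_1^2G_2^2\Big\{\frac{d^2-1}d-[(d+1)h-1]G_3+[(d+1)h^2+(d-2)h+4(d-1)]X\Big\}.
\]
We insert $h=G_1^{-1}+G_2^{-1}-1$. By the partial fraction $G/k^2=1/k^2-G$, the required integrals $X_{ij}=4\iint G_1^iG_2^jX$ are
\begin{align*}
X_{11}&=S_1-S_3-I_1^2, & X_{21}&=S_1-S_2-I_{211}-I_1(I_1+I_2),\\
X_{20}&=S_1-S_2-I_1(I_1+I_2), & X_{22}&=S_1-2S_2+S_3-I_{221}-(I_1+I_2)^2 .
\end{align*}
Collecting terms with the help of \eqref{ibp}, we obtain
\begin{equation}\label{sin}
\iint B\sin^2\vartheta=-2D^2\Big\{(6d-5)(S_1-I_1^2)-8(d-1)(S_2+I_1I_2)+3(d^2-3d+1)S_3+\frac{4(d-1)}dI_2^2\Big\}.
\end{equation}
This vanishes in $d=1$, as it must. For $d\to2$ one has $S_1-I_1^2\to\frac{\pi^2}3I_2^2$ and $S_2+I_1I_2\to2I_2^2$, so that \eqref{sin} equals $(28+18L-\frac{14}3\pi^2)\varepsilon^2$. For $d\to3$ one has $I_1=-2I_2$, and the position-space propagator $e^{-|\bm r|}/4\pi|\bm r|$ shows that $S_j/I_2^2=2/(3-d)-4\ln j+\text{const}$, with a constant independent of $j$. The poles and the constant cancel, leaving $(\frac{188}3-128\ln2+24\ln3)\varepsilon^2$. Inserting these values in \eqref{fourth} gives Tab.~\ref{tab}.

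\begin{thebibliography}{99}
\bibitem{GS} T. Giamarchi and H. J. Schulz, Phys. Rev. B \textbf{37}, 325 (1988).
\bibitem{Fisher} M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B \textbf{40}, 546 (1989).
\bibitem{HM} K. Huang and H.-F. Meng, Phys. Rev. Lett. \textbf{69}, 644 (1992).
\bibitem{GPS} S. Giorgini, L. Pitaevskii, and S. Stringari, Phys. Rev. B \textbf{49}, 12938 (1994).
\bibitem{LV} A. V. Lopatin and V. M. Vinokur, Phys. Rev. Lett. \textbf{88}, 235503 (2002); G. M. Falco, A. Pelster, and R. Graham, Phys. Rev. A \textbf{75}, 063619 (2007).
\bibitem{GM} C. Gaul and C. A. M\"uller, arXiv:1009.5448; Phys. Rev. A \textbf{83}, 063629 (2011).
\bibitem{Geier} K. T. Geier, J. Maki, A. Biella, F. Dalfovo, S. Giorgini, and S. Stringari, Phys. Rev. Research \textbf{7}, 013187 (2025).
\bibitem{Muller26} C. A. M\"uller, arXiv:2602.21380.
\bibitem{Navez} P. Navez, A. Pelster, and R. Graham, arXiv:cond-mat/0607546.
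\bibitem{Yukalov} V. I. Yukalov, E. P. Yukalova, K. V. Krutitsky, and R. Graham, Phys. Rev. A \textbf{76}, 053623 (2007).
\bibitem{Gurarie} V. Gurarie, G. Refael, and J. T. Chalker, Phys. Rev. Lett. \textbf{101}, 170407 (2008).
\bibitem{FNP} G. M. Falco, T. Nattermann, and V. L. Pokrovsky, Phys. Rev. B \textbf{80}, 104515 (2009).
\bibitem{Fontanesi} L. Fontanesi, M. Wouters, and V. Savona, Phys. Rev. Lett. \textbf{103}, 030403 (2009); Phys. Rev. A \textbf{81}, 053603 (2010).
\bibitem{Frisch} H. L. Frisch and S. P. Lloyd, Phys. Rev. \textbf{120}, 1175 (1960).
\bibitem{Halperin} B. I. Halperin, Phys. Rev. \textbf{139}, A104 (1965).
\bibitem{Fishman} A. Iomin and S. Fishman, Phys. Rev. E \textbf{76}, 056607 (2007); S. Fishman, A. Iomin, and K. Mallick, arXiv:0807.5005.
\bibitem{Leggett} A. J. Leggett, Phys. Rev. Lett. \textbf{25}, 1543 (1970); J. Stat. Phys. \textbf{93}, 927 (1998).
\bibitem{KO} J. B. Keller, Commun. Pure Appl. Math. \textbf{10}, 503 (1957); R. Osserman, Pacific J. Math. \textbf{7}, 1641 (1957).
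\bibitem{BV} A. Bloemendal and B. Vir\'ag, Probab. Theory Relat. Fields \textbf{156}, 795 (2013).
\bibitem{Hormander} L. H\"ormander, Acta Math. \textbf{119}, 147 (1967).
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. \textbf{47}, 1840 (1981).
\bibitem{Dagan} G. Dagan, Transp. Porous Media \textbf{12}, 279 (1993).
\bibitem{DT} A. I. Davydychev and J. B. Tausk, Nucl. Phys. B \textbf{397}, 123 (1993); for $S_3$ in $d=2$ see also D. H. Bailey, J. M. Borwein, D. Broadhurst, and M. L. Glasser, J. Phys. A \textbf{41}, 205203 (2008).
\end{thebibliography}

\end{document}
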